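\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\proofc}{\noindent{\sc Proof}\ }
\newcommand{\qed}{\hfill$\Box$\vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\set}{\mathcal{S}(m)}
\newcommand{\tm}{T_{max}(u_0,v_0)}
\newcommand{\om}{\overline{m}}

\begin{document}
\title{An elementary proof of finite-time blow-up in the higher-dimensional\\
parabolic-parabolic Keller-Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This note deals with radial solutions of
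\[
  \left\{\begin{array}{l}
  u_t=\Delta u-\nabla\cdot(u\nabla v),\\[1mm]
  v_t=\Delta v-v+u
  \end{array}\right.
\]
under Neumann conditions in a ball of $\R^n$, $n\ge3$. We give a short proof of Winkler's theorem that
sufficiently negative initial energy enforces blow-up in finite time, and of the density of such initial data.
Apart from local existence theory, the blow-up proof uses only integration by parts in the radial variable and the
inequalities of Young and Cauchy-Schwarz. It needs no a priori estimate for $v$. As a result, the energy
threshold and the bound for the blow-up time in a given ball depend only on the mass of $u$, and the underlying
energy-dissipation inequality is obtained with the optimal exponent $\frac{n-2}{n}$.
\end{abstract}

\section{Introduction}
Let $n\ge3$, $R>0$ and $\Omega=B_R\subset\R^n$. Our subject is the chemotaxis model of Keller and Segel
(\cite{KS}),
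\begin{equation}\label{0}
  \left\{\begin{array}{ll}
  u_t=\Delta u-\nabla\cdot(u\nabla v), & x\in\Omega,\ t>0,\\[1mm]
  v_t=\Delta v-v+u, & x\in\Omega,\ t>0,\\[1mm]
  \frac{\partial u}{\partial\nu}=\frac{\partial v}{\partial\nu}=0, & x\in\partial\Omega,\ t>0,\\[1mm]
  u(x,0)=u_0(x),\quad v(x,0)=v_0(x),\qquad & x\in\Omega,
  \end{array}\right.
\end{equation}
in which cells of density $u$ are attracted by a signal of concentration $v$ which they secrete.
The evolution preserves the mass $\io u$, and it decreases the energy
\begin{equation}\label{F}
  \F(u,v):=\frac12\io|\nabla v|^2+\frac12\io v^2-\io uv+\io u\ln u
\end{equation}
at the rate
\begin{equation}\label{D}
  \D(u,v):=\io(\Delta v-v+u)^2+\io\Big|\frac{\nabla u}{\sqrt u}-\sqrt u\,\nabla v\Big|^2 .
\end{equation}
Throughout, $n$ and $R$ are fixed, and constants may depend on them without mention.

\medskip\noindent
{\bf Known ways of proving blow-up.}\quad
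For parabolic-elliptic simplifications of (\ref{0}), blow-up proofs go back to J\"ager and Luckhaus
(\cite{JL}), who derived a scalar equation for the mass contained in $B_r$. No such equation is available
for (\ref{0}). Here, particular exploding solutions in a disk were constructed in \cite{HV}, and for $n\ge3$
it was shown in \cite{W10} that unbounded solutions exist at every mass level.
That blow-up occurs in {\em finite} time when $n\ge3$ is due to Winkler (\cite{W13}). His idea was to prove that
\begin{equation}\label{key}
  -\F(u,v)\le C\cdot\big(1+\D(u,v)\big)^\theta\qquad\mbox{with some }\theta\in(0,1),
\end{equation}
which turns the energy identity into a superlinear differential inequality for $-\F$.

Most of the work in \cite{W13} goes into (\ref{key}). Heat semigroup estimates first provide a bound
$v\le B|x|^{-\kappa}$ along trajectories. For pairs obeying this bound, $\io uv$ is then controlled through
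$\io|\nabla v|^2$, which in turn is estimated by two different testing procedures, near the origin and away from it,
together with the Gagliardo-Nirenberg inequality. The later treatments of quasilinear systems
(\cite{CS}, \cite{CF}) keep the restriction to such a class of pairs; see also \cite[Section 7]{Log}.
The criterion in \cite{LZ}, which extends \cite{M} and shows that any energy below that of all radial steady states
of the same mass leads to finite-time blow-up, uses Winkler's inequality as an input.

The precedent closest to the present note concerns the case $n=2$. Simplifying and refining the analysis of Mizoguchi and Winkler
(\cite{MW}), Mao, Liu and Li (\cite[Section 3]{MLL}) bound $-\F$ in a disk in terms of the accumulated mass of $u$,
and estimate the latter pointwise in terms of $\D$ by an argument which they trace to \cite[Lemma 5.5]{MW}.
They obtain a logarithmic version of (\ref{key}), and remark that in higher dimensions
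$\theta=\frac{n-2}{n}$ can be expected to be optimal (\cite[Remark 1.2]{MLL}).

\medskip\noindent
{\bf Main results.}\quad
We shall see that for $n\ge3$, working with the accumulated mass reduces (\ref{key}) to a brief
computation in one variable, for which nothing needs to be known about the size of $v$. For $m>0$ let
\[
  \I(m):=\Big\{(u_0,v_0)\in C^0(\bar\Omega)\times W^{1,\infty}(\Omega)\ \Big|\
  u_0,v_0\mbox{ are radial and positive in }\bar\Omega,\ \io u_0=m\Big\},
\]
and let $\tm$ denote the maximal existence time of the corresponding solution.

\begin{theo}\label{theo1}
  For each $m>0$ there is $K(m)>0$ such that if $(u_0,v_0)\in\I(m)$ and $\F(u_0,v_0)\le-K(m)$, then the solution
  of (\ref{0}) blows up in finite time, with
  \begin{equation}\label{time}
    \tm\le T(m)\cdot\Big(\frac{K(m)}{|\F(u_0,v_0)|}\Big)^{\frac2{n-2}}\le T(m):=\frac{n-2}{2}\,K(m).
  \end{equation}
\end{theo}
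This contains \cite[Theorem 1.1]{W13}, where $\|v_0\|_{W^{1,2}(\Omega)}\le A$ is assumed in addition, and where
$K$ and $T$ may also depend on $A$. We also recover the accompanying density result (\cite[Theorem 1.2]{W13}) on
\[
  \B(m,A):=\Big\{(u_0,v_0)\in\I(m)\ \Big|\ \|v_0\|_{W^{1,2}(\Omega)}\le A\mbox{ and }\F(u_0,v_0)\le-K(m)\Big\}.
\]
Since the constraints on $\io u_0$ and $\|v_0\|_{W^{1,2}(\Omega)}$ persist in the limit, density of this set for fixed $m$ and
$A$ has to be understood relative to them.

\begin{theo}\label{theo2}
  Let $m>0$ and $p\in(1,\frac{2n}{n+2})$. Every $(u_0,v_0)\in\I(m)$ is the limit in
  $L^p(\Omega)\times W^{1,2}(\Omega)$, as $\eps\searrow0$, of pairs $(u_{0\eps},v_{0\eps})\in\I(m)$ for which
  \[
    \F(u_{0\eps},v_{0\eps})\to-\infty\qquad\mbox{and}\qquad T_{max}(u_{0\eps},v_{0\eps})\to0.
  \]
  Moreover, for each $A>0$ the set $\B(m,A)$ is dense in
  $\{(u_0,v_0)\in\I(m)\,|\,\|v_0\|_{W^{1,2}(\Omega)}\le A\}$ in this topology.
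\end{theo}

\noindent
{\bf Plan of the paper.}\quad
With $U(r):=\int_0^r\rho^{n-1}u(\rho)d\rho$, the proof rests on the two inequalities
\[
  U^2(r)\le Cr^{2n-4}+Cr^n\Big(\D+\io v^2\Big)
  \qquad\mbox{and}\qquad
  -\F+\frac14\io v^2\le C\int_0^Rr^{1-n}U^2(r)dr+C
\]
of Lemma \ref{lem_U} and Lemma \ref{lem_F}. In the last integral we use the first inequality for small $r$ and the
mass constraint for all other $r$. This gives (\ref{key}) with $\theta=\frac{n-2}{n}$ (Theorem \ref{theo_FD}).

The two lemmata, and the splitting of the integral, are higher-dimensional counterparts of steps in
\cite[Section 3]{MLL}. The first lemma is also related to the differential inequality for $(r^{n-1}v_r)^2$ in
\cite[Lemma 4.4]{W13}. Our argument differs from the planar one in its treatment of $v$. In \cite{MLL}, the norm
$\|v\|_{L^2(\Omega)}$ is estimated by elliptic $L^1$ theory and a Sobolev embedding, and the boundary value $v(R)$ needs
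a separate bound. Here $\io v^2$ is absorbed by the same term in the energy, and no boundary value appears.

The differential inequality argument in Section \ref{sect_blowup} is that of \cite[Lemma 5.2]{W13}.
Section \ref{sect_dense} proves Theorem \ref{theo2}, with a rescaled bump function in place of the explicit profiles
of \cite[Lemma 6.1]{W13}. Section \ref{sect_opt}, on which neither theorem depends, confirms the expectation
from \cite{MLL} by showing that our exponent cannot be lowered.

\section{Preliminaries}
The only result that we quote is the standard local theory for (\ref{0}); see \cite{HW} and
\cite[Section 3]{BBTW}. Radial symmetry in the following statement results from uniqueness, and positivity from the
maximum principle.

\begin{lem}\label{lem_loc}
  Let $m>0$, $(u_0,v_0)\in\I(m)$ and $q\in(n,\infty)$. Then (\ref{0}) has a unique maximal classical solution
  \[
    (u,v)\in C^0\big([0,\tm);C^0(\bar\Omega)\times W^{1,q}(\Omega)\big)\cap
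    \big(C^{2,1}(\bar\Omega\times(0,\tm))\big)^2,
  \]
  where $\tm\in(0,\infty]$. Both components are radial and positive in $\bar\Omega\times[0,\tm)$, and if
  $\tm<\infty$, then $\limsup_{t\nearrow\tm}\|u(\cdot,t)\|_{L^\infty(\Omega)}=\infty$.
\end{lem}
For completeness we recall the computation behind the energy identity (\cite{NSY}).

\begin{lem}\label{lem_energy}
  For this solution, $t\mapsto\F(u(\cdot,t),v(\cdot,t))$ is continuous on $[0,\tm)$, and
  \begin{equation}\label{energy}
    \io u=m\qquad\mbox{and}\qquad\frac{d}{dt}\F(u,v)=-\D(u,v)\qquad\mbox{for all }t\in(0,\tm).
  \end{equation}
\end{lem}
\proof
Continuity follows from Lemma \ref{lem_loc}. Since $u_t=\nabla\cdot(u\nabla(\ln u-v))$, integrations by parts using the
boundary conditions give $\frac{d}{dt}\io u=0$ and
\[
  \frac{d}{dt}\F(u,v)=\io(-\Delta v+v-u)v_t+\io(\ln u-v)u_t=-\io v_t^2-\io u|\nabla(\ln u-v)|^2,
\]
which is $-\D(u,v)$.
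\qed

\section{A pointwise upper bound for the accumulated mass}
Time plays no role in this section and the next. We consider arbitrary pairs from
\[
  \set:=\Big\{(u,v)\in C^1(\bar\Omega)\times C^2(\bar\Omega)\ \Big|\
  u,v\mbox{ are radial, }u>0\mbox{ in }\bar\Omega,\ \io u=m\Big\},
\]
regarded as functions of $r=|x|$. We write $\omega_n:=|\partial B_1|$ and
$\|\varphi\|^2:=\int_0^Rr^{n-1}\varphi^2(r)dr$, and set
\begin{equation}\label{fg}
  f:=\Delta v-v+u,\qquad g:=\frac{u_r}{\sqrt u}-\sqrt u\,v_r,\qquad U(r):=\int_0^r\rho^{n-1}u(\rho)d\rho.
\end{equation}
Thus $\D(u,v)=\omega_n(\|f\|^2+\|g\|^2)$, and $U$ increases from $U(0)=0$ to $U(R)=\frac m{\omega_n}$.
The following lemma says that much mass can gather near the origin only if $\D(u,v)+\io v^2$ is large.

\begin{lem}\label{lem_U}
  Let $m>0$ and $(u,v)\in\set$. Then
  \begin{equation}\label{U}
    U^2(r)\le32n^2r^{2n-4}+\frac8{\omega_n}\,r^n\cdot\Big(\D(u,v)+\io v^2\Big)\qquad\mbox{for all }r\in(0,R].
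  \end{equation}
\end{lem}
\proof
Integrating $(r^{n-1}v_r)_r=r^{n-1}(f+v-u)$ gives
\[
  U=H-r^{n-1}v_r,\qquad\mbox{where}\quad H(r):=\int_0^r\rho^{n-1}(f+v)d\rho\le\sqrt{\frac{r^n}{n}}\,\|f+v\|
\]
by the Cauchy-Schwarz inequality. We multiply this identity by $U_r=r^{n-1}u\ge0$ and insert $uv_r=u_r-\sqrt u\,g$
to find that
\[
  \Big(\frac12U^2+r^{2n-2}u\Big)_r=HU_r+(2n-2)r^{2n-3}u+r^{2n-2}\sqrt u\,g .
\]
By Young's inequality, the last summand is at most $2r^{2n-3}u+\frac18r^{2n-1}g^2$. As
$r^{2n-3}u=r^{n-2}U_r$, it follows that
\[
  \Big(\frac12U^2+r^{2n-2}u\Big)_r\le h\,U_r+\frac18r^{2n-1}g^2
  \qquad\mbox{with}\quad h(r):=2nr^{n-2}+\sqrt{\frac{r^n}{n}}\,\|f+v\|.
\]
We integrate over $(0,r)$ and drop $r^{2n-2}u(r)\ge0$ on the left. Since $h$ is increasing, we obtain
\[
  \frac12U^2(r)\le h(r)U(r)+\frac18r^n\|g\|^2\le\frac14U^2(r)+h^2(r)+\frac18r^n\|g\|^2 .
\]
Finally $h^2(r)\le8n^2r^{2n-4}+\frac4nr^n(\|f\|^2+\|v\|^2)$, and hence
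\[
  U^2(r)\le32n^2r^{2n-4}+8r^n\big(\|f\|^2+\|g\|^2+\|v\|^2\big),
\]
which is (\ref{U}).
\qed

\section{An estimate for the energy in terms of the dissipation rate}
One integration by parts bounds $-\F$ in terms of $U$. In doing so we use only half of the term $\frac12\io v^2$
in (\ref{F}), and keep the other half to compensate for the appearance of $v$ in (\ref{U}).

\begin{lem}\label{lem_F}
  For each $m>0$ there is $C(m)>0$ such that
  \begin{equation}\label{FU}
    -\F(u,v)+\frac14\io v^2\le\frac{\omega_n}2\int_0^Rr^{1-n}U^2(r)dr+C(m)\qquad\mbox{for all }(u,v)\in\set.
  \end{equation}
\end{lem}
\proof
Let $\om:=\frac m{|\Omega|}$ and $W(r):=U(r)-\frac{\om}nr^n$. Then $W_r=r^{n-1}(u-\om)$ and $W(0)=W(R)=0$, so that by
Young's inequality
\[
  \io uv=-\omega_n\int_0^RWv_r\,dr+\om\io v
  \le\frac12\io|\nabla v|^2+\frac{\omega_n}2\int_0^Rr^{1-n}W^2dr+\frac14\io v^2+\om^2|\Omega|.
\]
Here $W^2\le U^2+\om^2r^{2n}$, because $U\ge0$. Since $u\ln u\ge-1$, we arrive at (\ref{FU}) with
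$C(m):=\omega_n\om^2R^{n+2}+(\om^2+1)|\Omega|$.
\qed

The two lemmata now combine to give (\ref{key}).

\begin{theo}\label{theo_FD}
  For each $m>0$ there is $C(m)>0$ such that
  \begin{equation}\label{FD}
    -\F(u,v)\le C(m)\cdot\big(1+\D(u,v)\big)^{\frac{n-2}n}\qquad\mbox{for all }(u,v)\in\set.
  \end{equation}
\end{theo}
\proof
Write $\D=\D(u,v)$ and let
\[
  r_0:=\min\Big\{R,\frac13\Big\}\cdot(1+\D)^{-\frac1n}.
\]
We use (\ref{U}) on $(0,r_0)$ and $U\le\frac m{\omega_n}$ on $(r_0,R)$. Since $n\ge3$, this yields
\[
  \frac{\omega_n}2\int_0^Rr^{1-n}U^2dr
  \le\frac{16n^2\omega_n}{n-2}\,r_0^{n-2}+2r_0^2\Big(\D+\io v^2\Big)+\frac{m^2}{2(n-2)\omega_n}\,r_0^{2-n}.
\]
As $2r_0^2\le\frac14$, the integral of $v^2$ is absorbed by the left-hand side of (\ref{FU}). Thus, with some
$c_1=c_1(m)>0$,
\[
  -\F(u,v)\le c_1\cdot\big(1+r_0^2\D+r_0^{2-n}\big).
\]
By the choice of $r_0$, each of the three summands is at most a constant multiple of $(1+\D)^{\frac{n-2}n}$.
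\qed

\section{Blow-up. Proof of Theorem \ref{theo1}}\label{sect_blowup}
Conservation of mass suffices to keep a solution in $\set$, so Theorem \ref{theo_FD} applies at every positive time.

\medskip
\proofc of Theorem \ref{theo1}.\quad
With $C(m)$ from Theorem \ref{theo_FD}, let $K=K(m):=2^{\frac{n-2}n}C(m)$. Given $(u_0,v_0)\in\I(m)$ with
$\F(u_0,v_0)\le-K$, set
\[
  y(t):=-\frac1K\,\F(u(\cdot,t),v(\cdot,t)),\qquad t\in[0,\tm).
\]
By Lemma \ref{lem_energy}, $y$ is continuous with $Ky'=\D(u,v)\ge0$ on $(0,\tm)$, whence $y\ge y(0)\ge1$.
Therefore (\ref{FD}) implies that
\[
  2y^{\frac n{n-2}}\le1+\D(u,v)\le y^{\frac n{n-2}}+Ky'\qquad\mbox{on }(0,\tm).
\]
This means that $(y^{-\frac2{n-2}})'\le-\frac2{(n-2)K}=-\frac1{T(m)}$, and hence
\[
  0<y^{-\frac2{n-2}}(t)\le y^{-\frac2{n-2}}(0)-\frac t{T(m)}\qquad\mbox{for all }t\in(0,\tm).
\]
Thus $\tm\le T(m)\,y^{-\frac2{n-2}}(0)$, which is (\ref{time}). By Lemma \ref{lem_loc}, $u$ becomes unbounded at
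this finite time.
\qed

\section{Density of low-energy data. Proof of Theorem \ref{theo2}}\label{sect_dense}
To lower the energy of given data, it is enough to add a narrow bump to both components.

\medskip
\proofc of Theorem \ref{theo2}.\quad
Since $1<p<\frac{2n}{n+2}$, we can choose $\alpha$ and $\beta$ such that
\[
  0<n-\frac np<\alpha<\beta<\frac{n-2}2.
\]
We fix a nonnegative radial $\varphi\in C_0^\infty(B_1)$ with $\int\varphi=1$, and for $0<\eps<\min\{1,R\}$ we let
\[
  u_{0\eps}(x):=(1-\eps^\alpha)u_0(x)+m\eps^{\alpha-n}\varphi\Big(\frac x\eps\Big),\qquad
  v_{0\eps}(x):=v_0(x)+\eps^{-\beta}\varphi\Big(\frac x\eps\Big).
\]
Then $(u_{0\eps},v_{0\eps})\in\I(m)$, and as $\eps\searrow0$ we have
\begin{align*}
  \|u_{0\eps}-u_0\|_{L^p(\Omega)}&\le\eps^\alpha\|u_0\|_{L^p(\Omega)}
     +m\eps^{\alpha-n+\frac np}\|\varphi\|_{L^p(B_1)}\to0,\\
  \|v_{0\eps}-v_0\|_{W^{1,2}(\Omega)}&\le\eps^{\frac{n-2}2-\beta}\|\varphi\|_{W^{1,2}(B_1)}\to0.
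\end{align*}
Since $\xi\ln\xi\le\frac{\xi^p}{p-1}$ for $\xi>0$, the first, second and fourth terms of
$\F(u_{0\eps},v_{0\eps})$ therefore stay bounded from above, whereas
\[
  \io u_{0\eps}v_{0\eps}\ge m\eps^{\alpha-\beta}\int_{B_1}\varphi^2\to\infty .
\]
Hence $\F(u_{0\eps},v_{0\eps})\to-\infty$, and (\ref{time}) shows that $T_{max}(u_{0\eps},v_{0\eps})\to0$.

If $\|v_0\|_{W^{1,2}(\Omega)}<A$, then $(u_{0\eps},v_{0\eps})\in\B(m,A)$ for all small $\eps$. The case
$\|v_0\|_{W^{1,2}(\Omega)}=A$ reduces to this one on first approximating $v_0$ by $\lambda v_0$ with
$\lambda\nearrow1$.
\qed

\section{Optimality of the exponent in Theorem \ref{theo_FD}}\label{sect_opt}
We close by checking that the short argument above loses nothing in the exponent. The example places half of the
mass in a small ball on which $v$ is large and constant.

\begin{lem}\label{lem_opt}
  Let $m>0$ and $\theta\in(0,\frac{n-2}n)$. Then $-\F\cdot(1+\D)^{-\theta}$ is not bounded from above on the set of
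  all $(u,v)\in\set$ with $v>0$ in $\bar\Omega$ and $\frac{\partial v}{\partial\nu}=0$ on $\partial\Omega$.
\end{lem}
\proof
Take nonnegative radial $\varphi\in C_0^\infty(B_1)$ and $\psi\in C_0^\infty(B_2)$ with $\int\varphi^2=\frac m2$ and
$\psi\equiv1$ in $B_1$, and define $a>0$ by $a\int|\nabla\psi|^2=\frac m2$. For $0<\eps<\frac R2$, the pair
\[
  u_\eps(x):=\frac m{2|\Omega|}+\eps^{-n}\varphi^2\Big(\frac x\eps\Big),\qquad
  v_\eps(x):=1+a\eps^{2-n}\psi\Big(\frac x\eps\Big)
\]
belongs to the set in question, and
\[
  \io u_\eps v_\eps\ge\frac{am}2\,\eps^{2-n}=\io|\nabla v_\eps|^2 .
\]
As $\eps\searrow0$ we have $\io v_\eps^2=O(1+\eps^{4-n})$ and
$\io u_\eps\ln u_\eps\le m\ln\|u_\eps\|_{L^\infty(\Omega)}=O(|\ln\eps|)$. Hence
$-\F(u_\eps,v_\eps)\ge\frac{am}8\eps^{2-n}$ for small $\eps$.

On the other hand, $\Delta v_\eps-v_\eps+u_\eps$ is $O(\eps^{-n})$ in $B_{2\eps}$ and $O(1)$ elsewhere, so the
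first integral in (\ref{D}) is $O(\eps^{-n})$. Since $\nabla v_\eps=0$ in $B_\eps$, the second is at most
\[
  2\io\frac{|\nabla u_\eps|^2}{u_\eps}+2\io u_\eps|\nabla v_\eps|^2
  \le8\eps^{-2}\int_{B_1}|\nabla\varphi|^2+\frac m{|\Omega|}\io|\nabla v_\eps|^2=O(\eps^{-n}).
\]
Thus $(1+\D(u_\eps,v_\eps))^\theta=O(\eps^{-n\theta})$, and the claim follows because $n\theta<n-2$.
\qed

\end{document}
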